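\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\newcommand{\PP}{\mathbb P}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cO}{\mathcal O}
\newcommand{\dd}{\mathrm d}
\newcommand{\wt}[1]{\widetilde{#1}}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Sym}{Sym}

\begin{document}
\title{Bounded negativity and transversal arrangements of curves:\\ a direct proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Pokora, Roulleau and Szemberg bounded from below the self-intersection of a transversal arrangement of curves after its singular points are blown up. Their Theorem A concerns surfaces of non-negative Kodaira dimension, and their Theorem B concerns plane curves of degree $d\geq3$. The known proofs invoke an inequality of Miyaoka--Yau type. We give one short proof of both theorems which assumes no such inequality. It is a shortcut through Miyaoka's method: Riemann--Roch produces a divisor on a $\PP^1$-bundle, and one intersection number on this divisor contradicts the closedness of logarithmic $1$-forms.

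\medskip\noindent\textbf{Mathematics Subject Classification}\enspace 14C20, 14J60
\end{abstract}

\section{Introduction}

This note gives a direct proof of the two main results of Pokora, Roulleau and Szemberg \cite{PRS}. We work over $\mathbb C$. The results are motivated by the following conjecture, for which we refer to \cite{Duke}.

\begin{conjecture}[Bounded negativity]
On any smooth projective surface, the self-intersection numbers of reduced curves are bounded from below.
\end{conjecture}

To study how such a bound changes under blowing up, Bauer et al.\ \cite{Lines} considered the self-intersection of a strict transform divided by the number of points blown up. These Harbourne constants were estimated for lines in \cite{Lines}, for conics in \cite{PTG} and for elliptic curves in \cite{Rou}. The paper \cite{PRS} treats the following class of divisors.

\begin{definition}[Transversal arrangement]
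A \emph{transversal arrangement} on a smooth surface is a sum $D=C_1+\dots+C_\tau$ of $\tau\geq2$ distinct smooth irreducible curves, no two of which are tangent. We write $s$ for the number of points of $\Sing(D)$, and $\wt D$ for the strict transform of $D$ on the blow-up at these points.
\end{definition}

The two theorems of \cite{PRS} read as follows.

\begin{theoremA}
Let $Y$ be a smooth projective surface with $\kappa(Y)\geq0$ and let $A$ be a divisor on $Y$. If $D=C_1+\dots+C_\tau$ is a transversal arrangement with $C_i\in|d_iA|$ for positive integers $d_i$, then
\[
\wt D^2\geq-\frac92s-\Big(\frac32A^2\sum_{i=1}^\tau d_i^2+(K_Y\cdot A)\sum_{i=1}^\tau d_i+2\big(3c_2(Y)-c_1^2(Y)\big)\Big).
\]
\end{theoremA}

\begin{theoremB}
If $D\subset\PP^2$ is a transversal arrangement of $\tau\geq4$ curves of degree $d\geq3$ with no point common to all of them, then
\[
\wt D^2\geq\frac{9d\tau}2-\frac{5d^2\tau}2-4s.
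\]
\end{theoremB}

The proofs in \cite{PRS} follow Hirzebruch \cite{Hir}. They construct abelian covers branched along $D$, compute the Chern numbers of their resolutions, and apply the Miyaoka--Yau inequality or its refinement by Miyaoka and Sakai. The shortest deduction we know is that of Laface and Pokora \cite[Theorems 2.1 and 2.2]{LP}. They obtain a sharper form of Theorem A by applying the logarithmic Miyaoka--Yau inequality \cite{Sak,Miy84} to a blow-up of $Y$. The same had been done for irreducible curves in \cite[Proposition 3.5.3]{LS} and \cite[Section 2]{Duke}. For plane curves, Pokora \cite{Pok} derived related estimates from Langer's orbifold inequality \cite{Lan}. In all these arguments the main difficulty lies in the quoted inequality. For lines, de Borbon and Panov \cite{dBP} have an elementary substitute, but it depends on the equations being linear.

We also work on the blow-up, and we prove what is needed there from textbook facts. The resulting statement, Theorem \ref{thm:main}, is a known case of the logarithmic Miyaoka--Yau inequality. Our tools, Bogomolov's lemma and Riemann--Roch for symmetric powers, are those of Miyaoka \cite{Miy77}, whose argument is written out in the logarithmic setting in \cite[Appendix A]{LS}. That argument first bounds the degree of a line subsheaf of the cotangent bundle in terms of $c_2$. It then extends the bound to symmetric powers, using a cover on which a symmetric differential splits into linear factors. Finally it deduces vanishing theorems for $H^0$ and $H^2$, with a twist depending on the ratio of the Chern numbers.

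Our contribution is to replace these three steps by one intersection number. We fix the twist at one third of the determinant. Then the number $c_1^2-3c_2$ appears twice: as the leading term in Riemann--Roch, and as the self-intersection of the tautological subbundle on the divisor that Riemann--Roch provides. If it is positive, a single component of this divisor violates Bogomolov's lemma. The idea of working on such a component goes back to Bogomolov's study of curves on surfaces of general type \cite{Bog77}. The proof needs no orbifolds, no Zariski decomposition, no Chern numbers of covers and no count of $r$-fold points. We include the short proof of Bogomolov's lemma.

\section{General preliminaries}

Besides Riemann--Roch, Serre duality, resolution of surface singularities and contraction of $(-1)$-curves, we use one classical fact about a smooth projective surface $Z$:
\begin{equation}\label{eq:euler}
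c_2(Z)\geq0\qquad\text{if $Z$ is rational or $\kappa(Z)\geq0$.}
\end{equation}
In the first case $c_2=2+b_2$. The second case is Castelnuovo's theorem \cite[Theorem X.4]{Bea}, and it is needed only for Theorem A. We put
\[
\delta(Z)=3c_2(Z)-K_Z^2.
\]
Blowing up a point raises $c_2$ by one and lowers $K^2$ by one, so it raises $\delta$ by $4$.

Let $B\subset Z$ be a smooth curve, possibly empty or disconnected. The residue sequence
$0\to\Omega^1_Z\to\Omega^1_Z(\log B)\to\cO_B\to0$
shows that $\Omega_Z^1(\log B)$ has Chern classes
\begin{equation}\label{eq:chern}
L:=c_1=K_Z+B,\qquad c:=c_2=c_2(Z)+L\cdot B.
\end{equation}
By adjunction $L\cdot B_i=2g(B_i)-2$ for each component $B_i$ of $B$. Expanding $K_Z^2=(L-B)^2$ therefore gives
\begin{equation}\label{eq:identity}
3c-L^2=B^2+\delta(Z)+\sum_i\big(2g(B_i)-2\big).
\end{equation}

The next two lemmas and their proofs are classical. The first is a special case of a theorem of Deligne \cite{Del}. The second is Bogomolov's lemma \cite{Bog79} in logarithmic form.

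\begin{lemma}[Logarithmic forms are closed]\label{lem:closed}
Let $\Delta=\sum\Delta_j$ be a simple normal crossing divisor on a smooth projective surface $W$. Then every $\omega\in H^0(W,\Omega^1_W(\log\Delta))$ is closed.
\end{lemma}

\begin{proof}
The residue of $\omega$ along $\Delta_j$ is a holomorphic function on a compact curve, hence a constant $a_j$. Locally $\omega$ is thus the sum of $\sum a_j\,\dd z_j/z_j$ and a holomorphic form, where $z_j$ is an equation of $\Delta_j$. So $\eta=\dd\omega$ is a holomorphic $2$-form on $W$. By Cauchy's formula, the derivative of $\omega$ as a current is $\eta+2\pi\sqrt{-1}\sum a_j[\Delta_j]$. Evaluate this exact current on the closed form $\bar\eta$, which restricts to zero on every curve. We get $\int_W\eta\wedge\bar\eta=0$, so $\eta=0$.
\end{proof}

\begin{lemma}[Bogomolov]\label{lem:bog}
Let $\varphi:S\to Z$ be a surjective morphism of smooth projective surfaces and let $B\subset Z$ be a smooth curve. Then no invertible subsheaf $M\subset\varphi^*\Omega^1_Z(\log B)$ is big.
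\end{lemma}

\begin{proof}
If $M$ is big, some power $M^{\otimes k}$ has sections $\sigma_0,\sigma_1,\sigma_2$ with $\sigma_1/\sigma_0$ and $\sigma_2/\sigma_0$ algebraically independent. Trivialize $M$ at the generic point and adjoin $k$-th roots of the $\sigma_j$ to $\mathbb C(S)$. Choose a smooth projective model $h:W\to S$ of this field on which the reduced preimage $\Delta$ of $B$ has simple normal crossings. The three roots are regular sections of $h^*M$, because their $k$-th powers are regular.

A local equation of $B$ pulls back to a unit times a monomial. Hence pulling back forms gives a map $h^*M\to\Omega^1_W(\log\Delta)$, which is injective since $\varphi\circ h$ is generically \'etale. The roots thus become nonzero logarithmic forms $\omega$, $u_1\omega$, $u_2\omega$, where $u_1,u_2\in\mathbb C(W)$ are algebraically independent. All three are closed by Lemma \ref{lem:closed}, so $\dd u_1\wedge\omega=\dd u_2\wedge\omega=0$. Then $\dd u_1\wedge\dd u_2=0$, a contradiction.
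\end{proof}

\section{Smooth curves and transversal arrangements on surfaces with $\kappa\geq0$}

We deduce Theorem A from a statement about smooth curves. It allows rational surfaces as well, so that it will also give Theorem B.

\begin{theorem}\label{thm:main}
Let $Z$ be a smooth projective surface which is rational or has $\kappa(Z)\geq0$. Let $B=\sum B_i$ be a possibly empty sum of disjoint smooth irreducible curves of positive genus. If a positive multiple of $K_Z+B$ is effective, then
\[
B^2\geq-\delta(Z)-\sum_i\big(2g(B_i)-2\big).
\]
\end{theorem}

\begin{proof}
Put $\cE=\Omega^1_Z(\log B)$ and let $L$ and $c$ be as in \eqref{eq:chern}.

\smallskip\noindent\emph{Step 1. We may assume that $L$ is nef.}
Suppose that $L\cdot\Gamma<0$ for an irreducible curve $\Gamma$. Then $\Gamma^2<0$, because a multiple of $L$ is effective. Since $L\cdot B_i\geq0$, the curve $\Gamma$ is not a component of $B$, and so $0\leq B\cdot\Gamma<-K_Z\cdot\Gamma$. By adjunction $\Gamma$ is a $(-1)$-curve, and then $B\cdot\Gamma=0$. Contracting $\Gamma$ preserves the hypotheses, does not change $B^2$ or the genera, and lowers $\delta$. It is therefore enough to treat the contracted surface. After finitely many contractions $L$ is nef.

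Now $c\geq0$ by \eqref{eq:euler} and \eqref{eq:chern}. By \eqref{eq:identity} we have to prove $L^2\leq3c$. Assume to the contrary that $L^2>3c$.

\smallskip\noindent\emph{Step 2. There are integers $m\geq n\geq1$ such that $(\Sym^{3n}\cE)(-mL)$ has a nonzero section.}
Let $a,b$ be the Chern roots of $\cE$. Those of $\cF_n=(\Sym^{3n}\cE)(-nL)$ are $(j-n)a+(2n-j)b$ for $0\leq j\leq3n$. Since
\[
\int_0^3\big((t-1)a+(2-t)b\big)^2\,\dd t=3(a^2-ab+b^2)=3(L^2-3c),
\]
Riemann--Roch gives
\[
\chi(\cF_n)=\tfrac32(L^2-3c)\,n^3+O(n^2).
\]
Fix $n\geq 1$ with $\chi(\cF_n)>0$. If $H^0(\cF_n)\neq0$, take $m=n$. Otherwise $H^2(\cF_n)\neq0$. As $\cE^\vee\cong\cE(-L)$, Serre duality then gives a nonzero section of $(\Sym^{3n}\cE)(K_Z-2nL)$. Multiply it by the equation of $B=L-K_Z$ and take $m=2n-1$.

\smallskip\noindent\emph{Step 3. The divisor of this section violates Lemma \ref{lem:bog}.}
Let $p:X\to Z$ be the $\PP^1$-bundle of lines in $\cE$, with tautological sequence
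\[
0\longrightarrow M\longrightarrow p^*\cE\longrightarrow Q\longrightarrow0.
\]
Write $\Lambda=p^*L$ and let $F$ be the class of a fibre, so that $M\cdot F=-1$ and $\Lambda\cdot F=0$. Numerically, Whitney's formula says that $M+Q=\Lambda$ and $M\cdot Q=cF$. Hence
\begin{equation}\label{eq:relations}
M\cdot\Lambda=M^2+cF,\qquad M^2\cdot Q=-c,\qquad M^2\cdot\Lambda=-L^2.
\end{equation}
Since $p_*Q^{\otimes3n}=\Sym^{3n}\cE$, the section from Step 2 defines an effective divisor $\Sigma\in|3nQ-m\Lambda|$. By \eqref{eq:relations},
\[
M^2\cdot\Sigma=mL^2-3nc\;\geq\; n(L^2-3c)>0.
\]
Choose an irreducible component $T$ of $\Sigma$ with $M^2\cdot T>0$. As $c\geq0$ and $F\cdot T\geq0$, we also have
\[
M\cdot\Lambda\cdot T=M^2\cdot T+c\,(F\cdot T)>0.
\]
If $T$ were the preimage of a curve $\Gamma\subset Z$, the left side would equal $-L\cdot\Gamma\leq0$. So $T$ maps onto $Z$.

Let $S$ be a resolution of $T$ and let $\varphi:S\to Z$ be the induced map. The pull-backs $M_S$ and $\Lambda_S$ satisfy $M_S^2>0$ and $M_S\cdot\Lambda_S>0$, and $\Lambda_S$ is nef. For large $k$ we have $(K_S-kM_S)\cdot\Lambda_S<0$, so $h^2(kM_S)=0$. Riemann--Roch then gives $h^0(kM_S)\geq\frac12M_S^2k^2+O(k)$. Thus $M_S\subset\varphi^*\cE$ is big, contrary to Lemma \ref{lem:bog}.
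\end{proof}

Let now $D=\sum C_i$ be a transversal arrangement on a smooth projective surface $Y$, and let $f:Z\to Y$ be the blow-up at $\Sing(D)$. Components through a common point have distinct tangents. Hence the strict transforms $\wt C_i\cong C_i$ are disjoint, and $\wt D$ is smooth. Since $\delta(Z)=\delta(Y)+4s$, the conclusion of Theorem \ref{thm:main} for $B=\wt D$ reads
\begin{equation}\label{eq:arr}
\wt D^2\geq-4s-\delta(Y)-\sum_{i=1}^\tau C_i\cdot(C_i+K_Y).
\end{equation}

\begin{proof}[Proof of Theorem A]
From $d_1d_2A^2=C_1\cdot C_2\geq0$ we get $C_i^2\geq0$, so each $C_i$ is nef. As $\kappa(Y)\geq0$, this gives $K_Y\cdot C_i\geq0$, and hence $g(C_i)\geq1$. A positive multiple of $K_Z$ is effective, so the same is true of $K_Z+\wt D$. Therefore \eqref{eq:arr} holds, that is,
\[
\wt D^2\geq-4s-\delta(Y)-A^2\sum d_i^2-(K_Y\cdot A)\sum d_i.
\]
The right side exceeds the bound in Theorem A by $\frac12s+\frac12A^2\sum d_i^2+\delta(Y)$. This is non-negative, because Theorem \ref{thm:main} applied to $Y$ with $B$ empty gives $\delta(Y)\geq0$.
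\end{proof}

\section{Arrangements of degree $d$ plane curves}

In the plane we obtain a sharper form of Theorem B, which needs neither $\tau\geq4$ nor the absence of common points.

\begin{theorem}\label{thm:plane}
Every transversal arrangement $D\subset\PP^2$ of $\tau$ curves of degree $d\geq3$ satisfies
\[
\wt D^2\geq-4s-d(d-3)\tau.
\]
\end{theorem}

\begin{proof}
The blow-up $Z$ is rational, and the curves $C_i$ have positive genus. Let $H$ be the pull-back of a line and $E_P$ the exceptional curve over $P$. Then
\[
K_Z+\wt D\sim(d-3)H+\sum_{P\in\Sing(D)\setminus C_1}E_P+\sum_{i\geq2}\wt C_i
\]
is effective. So \eqref{eq:arr} holds, with $\delta(\PP^2)=0$ and $C_i\cdot(C_i+K_{\PP^2})=d(d-3)$.
\end{proof}

\begin{proof}[Proof of Theorem B]
The bound in Theorem \ref{thm:plane} exceeds the required one by $\frac32d(d-1)\tau>0$.
\end{proof}

\end{document}
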